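\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2cm]{geometry}
\newcommand{\E}{{\rm E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Consistency and optimality of maximum likelihood for the effect-size distribution in high-dimensional linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a linear model with $n$ subjects and $m$ independent random coefficients, the common law of the coefficients is called the effect-size distribution in genetics and the prior in empirical Bayes. Its nonparametric maximum likelihood estimator (NPMLE) has been known to be consistent only when $n$ is at least of order $m$. We give a necessary and sufficient condition for its consistency, and its rate, in terms of an integer $K$ computed from the ridge leverages of the design. The results concern distributions on a bounded interval, which are either symmetric or, under a no-cancellation condition on the design, arbitrary.
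For every design with bounded columns, the minimax Wasserstein risk is of order $1/K$. For every design with bounded operator norm, the NPMLE attains this rate, so it is consistent exactly when some estimator is. Under stronger dependence this can fail: we construct a design where a moment estimator is consistent and the NPMLE is not, and we show that such failures require a power sum of the leverages to be polylogarithmic in $m$. For correlated Gaussian predictors with $n\le m$, the NPMLE attains the minimax rate $\log(m\log m/n)/\log m$ and is consistent if and only if $n=m^{1-o(1)}$. The proofs extend the linkage disequilibrium score identity of heritability estimation to cumulants of all orders.
\end{abstract}

\section{Introduction}

The effect-size distribution of a trait describes how genetic effects vary across markers. Its variance determines the heritability, and its shape tells whether that heritability comes from a few large effects or from many small ones. In Genome-Wide Association Studies (GWAS) it is estimated from a linear model whose $m$ coefficients are drawn independently from an unknown law $G$ \citep{Zhang:2018,OConnor:2021}. The same task is the first step of empirical Bayes regression.

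Two features separate this problem from ordinary deconvolution. Each observation mixes many coefficients, so their sum is nearly Gaussian and hides the shape of $G$. Also, the observations share their coefficients, so the likelihood is a single $m$-dimensional integral. It does not factor over the $n$ subjects, and it need not be log-concave in $G$.

The standard estimator is the maximizer of this likelihood, called the nonparametric maximum likelihood estimator (NPMLE). It is the target of variational, Monte Carlo EM and gradient flow algorithms. \citet{Mukherjee:2023} proved that it is consistent for well-conditioned designs, which requires $n\ge m$. \citet{Fan:2023} raised the question of consistency for general designs and gave a sufficient condition that covers correlated random designs with $n$ proportional to $m$. More recently, \citet{Fan:2026} showed that a moment estimator needs only $n\ge m^{1-o(1)}$, and pointed out that all guarantees for likelihood methods still need $n$ of order $m$. It has thus remained open for which designs the NPMLE is consistent, and whether it is as accurate as the best estimator.

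Our tool comes from heritability estimation. The second moment of a marker's association score is linear in its linkage disequilibrium (LD) score, the sum of its squared correlations with all markers \citep{Bulik:2015}. \citet{Azriel:2025} showed that summing this identity over markers gives the GWASH estimator of \citet{GWASH:2019}. They then used the variance of a quadratic form in independent effects to obtain sufficient and necessary conditions for consistency. We carry this idea to all orders: the $r$-th cumulant of a score is linear in a sum of $r$-th powers of correlations. Sums of the corresponding polynomials in the scores give powerful tests between any two effect-size distributions, and these tests control the likelihood.

We proceed in three steps. First, we find the best rate achievable for a given design. Second, we show that the likelihoods near the truth can be covered by a number of cells that is bounded independently of $m$ and $n$. Together with the tests, this proves that the NPMLE is optimal under weak dependence. Third, we allow strong dependence, where the NPMLE can overfit. Table \ref{tab} lists the results.

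\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Estimator & Design & Result & Statement\\
\hline\hline
Best possible & No norm bound & Consistent iff $K\to\infty$ & Theorem \ref{thm:minimax}\\
Best possible & Bounded columns & Risk of order $1/K$ & Theorem \ref{thm:minimax}\\
\hline
NPMLE & Bounded operator norm & Risk of order $1/K$ & Theorem \ref{thm:weak}\\
NPMLE & Bounded columns & Risk at most $C/K_*$ & Theorem \ref{thm:strong}\\
NPMLE & Bounded columns & Can fail although $K\to\infty$ & Theorem \ref{thm:fail}\\
NPMLE & Gaussian predictors & Optimal for all $n\le m$ & Corollary \ref{cor:gauss}\\
\hline
\end{tabular}
\caption{Results of this work. The integers $K$ and $K_*$ are defined in \eqref{eq:K}. For asymmetric distributions the upper bounds also use condition NC of Section \ref{sec:cond}.}
\label{tab}
\end{table}

The closest work is \citet{Fan:2026}. They solve a triangular system of moment equations whose diagonal coefficients are power sums of the entries of the Gram matrix. They prove that the threshold $n=m^{1-o(1)}$ is optimal for a broad class of designs, and they allow sub-Gaussian effects, which we do not. Our moment estimator is a variant of theirs that uses cumulants and whitened scores. We add the order of the minimax risk for each individual design, and the theory of the NPMLE. Fourth-moment and Fourier versions of LD score regression are due to \citet{OConnor:2019} and \citet{OConnor:2021}. Other recent works treat parametric variational estimators \citep{Lee:2026}, composite likelihood \citep{Han:2026} and P\'olya tree posteriors \citep{Shenoy:2026}.

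We also use several classical techniques. Controlling a likelihood through tests and entropy follows \citet{Wong:1995} and, for random effects, \citet{Jiang:2013}. Matching moments to bound entropy follows \citet{Ghosal:2001}, and matching moments for lower bounds follows \citet{Wu:2020}.

In short, under weak dependence maximum likelihood works whenever any method does, and at the best rate. Under strong dependence it needs slightly more information than a moment estimator.

\section{The effect-size distribution and the design conditions}

\subsection{Definitions}

Let $X$ be a fixed $n\times m$ matrix with columns $x_1,\ldots,x_m$, where $m\ge16$. We observe
\begin{equation}\label{eq:model}
y=X\beta+\varepsilon,\qquad \beta_1,\ldots,\beta_m \text{ iid}\sim G,\qquad \varepsilon\sim N(0,I_n),
\end{equation}
with $\beta$ and $\varepsilon$ independent. Write $P_G$ and $f_G$ for the law and density of $y$. As in \citet{Mukherjee:2023} and \citet{Fan:2023}, the noise variance and a bound on the effects are known. Both are scaled to 1.

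Let $\cP$ be the set of distributions on $[-1,1]$ and $\cP_s$ the subset of those symmetric about 0. Throughout, $\cG$ denotes one of these two classes. Symmetry is natural in GWAS, where the choice of the counted allele is arbitrary. With $W_1$ the Wasserstein distance, the minimax risk for the design $X$ is
\[
{\cal R}(X):=\inf_{\hat G}\sup_{G\in\cG}\E_G W_1(\hat G,G).
\]

Define
\[
V:=I+XX^T,\qquad H:=X^TV^{-1}X,\qquad h_j:=H_{jj}.
\]
The eigenvalues of $H$ lie in $[0,1]$, and $h_j$ is the ridge leverage of predictor $j$. The LD scores of order $r$, their total, and the power sums of the leverages are
\[
\ell_j^{(r)}:=\sum_{k=1}^m (H_{jk})^r,\qquad L_r:=\sum_{j=1}^m\ell_j^{(r)},\qquad S_r:=\sum_{j=1}^m h_j^r .
\]
Note that $S_r$ is non-increasing in $r$. Our rates are expressed through
\begin{equation}\label{eq:K}
K:=\min\{k\ge1: S_k\le k^k\},\qquad K_*:=\min\{k\ge1: S_k\le(\log m)^k\}.
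\end{equation}
Both are at most $\lceil\log m\rceil$. Up to a constant factor, $K$ is the number of moments of $G$ that the design can resolve. For $X=I$ it is of order $\log m/\log\log m$.

\subsection{The design conditions}\label{sec:cond}

Fix $B\ge1$ and $0<\gamma\le1$. We use the following conditions, the last of which refers to a sequence of designs.
\begin{itemize}
\item BC ({\em Bounded columns}): $\max_j\|x_j\|\le B$.
\item BN ({\em Bounded norm}): $\|X\|_{\rm op}\le B$.
\item NC ({\em No cancellation}): either $\cG=\cP_s$, or $1+L_r\ge\gamma^rS_r$ for every odd $r$.
\item DL ({\em Diverging leverage}): $S_r\to\infty$ for every fixed $r$.
\end{itemize}
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $B$ and $\gamma$ and may change between lines.

For standardized predictors and effects of order $m^{-1/2}$, BC says that $n=O(m)$. It places no restriction on the dependence between predictors. BN is stronger and expresses weak dependence. DL is equivalent to $K\to\infty$, because $S_r\ge S_{K-1}>(K-1)^{K-1}$ for $r<K$.

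NC is empty for symmetric distributions. For $\cP$ some such condition is needed: the design $X=[I,\,-I]$ satisfies BN and DL but cannot distinguish $G$ from its reflection. The next result shows that designs of this kind are exceptional.

\begin{proposition}\label{prop:NC}
For every $X$ the following hold.
\begin{enumerate}
\item $L_r\ge0$ for all $r$, $L_r\ge S_r$ for even $r$, and $L_r\le S_{r-1}$ for $r\ge2$.
\item NC holds if $H$ has non-negative entries or if $\lambda_{\min}(H)\ge\gamma$.
\item If the columns of $X$ are multiplied by independent uniform signs, then NC holds with probability at least $1-11\gamma$.
\end{enumerate}
\end{proposition}

We call an order $r$ {\em active} if $r$ is even or $\cG=\cP$. Moments and cumulants of inactive order vanish on $\cG$. Under NC, we have $1+L_r\ge\gamma^rS_r$ for every active $r$.

\section{The estimators}

\subsection{Motivation from LD scores}

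Let $M_G$ be the moment generating function of $G$ and $\mu_r(G)$ its $r$-th moment. Write $\log M_G(z)=\sum_{r\ge1}a_r(G)z^r$, so that $r!\,a_r(G)$ is the $r$-th cumulant. We work with the scores $u_j:=x_j^TV^{-1}y$. Each is the sum of $\sum_kH_{jk}\beta_k$ and an independent Gaussian variable of variance $v_j:=x_j^TV^{-2}x_j$. Therefore
\begin{equation}\label{eq:identity}
\log\E_G\, e^{zu_j}=\frac{v_jz^2}{2}+\sum_{r\ge1}a_r(G)\,\ell_j^{(r)}z^r .
\end{equation}
The coefficient of $z^2$ is the LD score identity for these scores.

\subsection{The higher-order GWASH estimator}

For a real sequence $a=(a_1,a_2,\ldots)$, and with $[z^r]$ denoting a Taylor coefficient, let
\[
U_r(a):=\sum_{j=1}^m\,[z^r]\exp\Big(zu_j-\frac{v_jz^2}2-\sum_{s\ge1}a_s\ell_j^{(s)}z^s\Big).
\]
By \eqref{eq:identity}, $U_r(a(G))$ has mean zero under $P_G$. Moreover, $U_r(a)$ equals $-a_rL_r$ plus a function of $a_1,\ldots,a_{r-1}$ and the scores. We set $\hat a_r=0$ for inactive $r$, and define the other $\hat a_r$ successively by $U_r(\hat a)=0$. For $\cG=\cP_s$, the first step estimates the variance by
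\[
2\hat a_2=\frac{\sum_j(u_j^2-v_j)}{\sum_j\ell^{(2)}_j},
\]
which is the ratio form of GWASH found by \citet{Azriel:2025}.

Let $k=\lfloor K/1000\rfloor$, and let $\hat G_{\rm GWASH}$ minimize $\max_{r\le k}|a_r(G')-\hat a_r|$ over $G'\in\cG$. If $k=0$, or if $L_r=0$ for an active $r\le k$, take the point mass at 0. Numerical constants in this paper are chosen for short proofs and are not optimized.

The following result says that any approximate root of the equations is close to the true cumulants. It needs no condition on $X$.

\begin{proposition}\label{prop:root}
For $G\in\cP$, an integer $D\ge1$ and $t\ge200$, there is a set $\cE_G(D,t)\subset\R^n$, increasing in $t$, whose complement has $P_G$-probability at most $D^2e^{-t/100}$. For every $y\in\cE_G(D,t)$:
\begin{enumerate}
\item $|U_r(a(G))|\le t^r\sqrt{L_r}$ for $r\le D$.
\item If for each $r\le D$ either $a_r'=a_r(G)$ or $|U_r(a')|\le t^r\sqrt{L_r}$, then
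\begin{equation}\label{eq:close}
|a'_r-a_r(G)|\sqrt{L_r}\le(r!)^3(8t)^r\qquad\text{for all }r\le D .
\end{equation}
\end{enumerate}
\end{proposition}

In particular, if $a'=a(G')$ violates \eqref{eq:close}, then $\cE_G(D,t)$ and $\cE_{G'}(D,t)$ are disjoint, and so
\begin{equation}\label{eq:test}
P_{G'}\big(\cE_G(D,t)\big)\le D^2e^{-t/100}.
\end{equation}
These are the tests that we use for the likelihood.

\subsection{The maximum likelihood estimator}

The NPMLE is any maximizer of $f_{G'}(y)$ over $G'\in\cG$. One exists by weak compactness. We bound the error of all distributions whose likelihood is nearly that of the true $G$ or higher, namely
\[
{\rm Err}_G(\xi):=\sup\big\{W_1(G',G): G'\in\cG,\ f_{G'}(y)\ge e^{-\xi}f_G(y)\big\}.
\]
This covers the NPMLE, maximizers of the log-likelihood up to an additive error $\xi$, and maximum likelihood over any parametric subfamily of $\cG$ that contains $G$.

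\section{Consistency and rates}

\subsection{The best possible rate}

\begin{theorem}\label{thm:minimax}
Consider Model \eqref{eq:model}.
\begin{enumerate}
\item If NC holds, then $\sup_{G\in\cG}\E_GW_1(\hat G_{\rm GWASH},G)\le C/K$, where $C$ depends only on $\gamma$.
\item If BC holds, then ${\cal R}(X)\ge c/K$, where $c$ depends only on $B$.
\item For every $X$ there are distinct $G_0,G_1\in\cP_s$, depending only on $K$, with $\|f_{G_0}-f_{G_1}\|_1\le1$.
\end{enumerate}
Thus, under BC and NC, $c/K\le{\cal R}(X)\le C/K$.
\end{theorem}

The risk depends on the design only through the leverages, up to constants. For $X=I$ we recover the deconvolution rate $\log\log m/\log m$ \citep{Wu:2020}.

\subsection{Consistency of the NPMLE: sufficient conditions}

We say that $\cF\subset\cG$ has an {\em $(N,\delta)$-partition} if it can be divided into at most $N$ cells, and there is one function $R\ge0$ with $\int R\le\delta$, such that $|f_{G_0}-f_{G_1}|\le R$ whenever $G_0$ and $G_1$ share a cell. For $r\le 2K$ let
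\[
I_r:=1+\max\{\sqrt{L_s}: r\le s\le 2K,\ s\text{ active}\},
\]
and define the convex neighborhoods
\[
\cF_G(\lambda):=\big\{G'\in\cG: I_r\,|\mu_r(G')-\mu_r(G)|\le e^\lambda\text{ for all }r\le2K\big\}.
\]

\begin{proposition}\label{prop:cover}
A class $\cF$ has an $(\exp(C\lambda^{144}),e^{-\lambda})$-partition in each of the following cases:
\begin{enumerate}
\item BC holds, $\lambda\ge\log m$ and $\cF=\cG$;
\item BN holds, $\lambda\ge K$ and $\cF=\cF_G(\lambda)$ for some $G\in\cG$.
\end{enumerate}
\end{proposition}

In Part (ii) the dimensions enter only through $K$. This matters because $K$ may diverge arbitrarily slowly compared with $m$. It leads to our main result.

\begin{theorem}\label{thm:weak}
Consider Model \eqref{eq:model} and assume BN and NC. Then for every $G\in\cG$,
\[
P_G\big({\rm Err}_G(K)>C/K\big)\le e^{-K}.
\]
Thus, the worst-case risk of the NPMLE is at most a constant multiple of ${\cal R}(X)$.
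\end{theorem}

\subsection{Consistency of the NPMLE: necessary conditions}

\begin{corollary}\label{cor:iff}
For a sequence of designs satisfying BN and NC with fixed $B$ and $\gamma$, the following are equivalent: (a) DL holds; (b) the NPMLE is consistent uniformly over $\cG$; (c) some estimator is consistent at every $G\in\cG$.
\end{corollary}

Indeed, Theorem \ref{thm:weak} shows that (a) implies (b), which implies (c). If (a) fails, then $K$ is constant along a subsequence, and Theorem \ref{thm:minimax}(iii) rules out (c).

\section{Sources of inconsistency: Strong dependence}

\subsection{A sufficient condition}

Population stratification and equicorrelation produce large singular values and violate BN. The NPMLE tolerates such dependence if $K$ is replaced by $K_*$.

\begin{theorem}\label{thm:strong}
Consider Model \eqref{eq:model} and assume BC and NC. Then for every $G\in\cG$,
\[
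P_G\big({\rm Err}_G(\log m)>C/K_*\big)\le1/m .
\]
Thus, the NPMLE is uniformly consistent if $\log S_r/\log\log m\to\infty$ for every fixed $r$.
\end{theorem}

\subsection{A design where the NPMLE fails}

The last condition is stronger than DL, and it cannot be replaced by DL.

\begin{theorem}\label{thm:fail}
There are constants $B,c,\delta>0$ and designs with $m\to\infty$ that satisfy BC, NC with $\gamma=1$, and $S_r\ge c\,2^{-r}\log m$ for all $r$, and have the following property. If $G$ is uniform on $[-1,1]$, then with probability tending to one every NPMLE $\hat G$ satisfies $W_1(\hat G,G)>\delta$.
\end{theorem}

For these designs $\hat G_{\rm GWASH}$ is consistent by Theorem \ref{thm:minimax}. They contain a small number of very large groups of identical columns. Under a two-point distribution the total effect of each group lies on a lattice. By tuning the spacing, the NPMLE can place a lattice point near every observed total. This gains a multiple of $\log m$ in log-likelihood and outweighs the informative predictors.

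\section{Gaussian predictors}

Let $X=\rho Z$, where $1\le n\le m$, $1/m\le\rho^2\le1/n$, and the rows of $Z$ are iid $N(0,\Sigma)$ for a correlation matrix $\Sigma$. This range of $\rho$ includes both usual normalizations.

\begin{corollary}\label{cor:gauss}
Suppose that $\lambda_{\min}(\Sigma)\ge c_0>0$. If $\cG=\cP$, suppose also that $\lambda_{\max}(\Sigma)\le1/c_0$. With probability over $Z$ tending to one as $m\to\infty$, both ${\cal R}(X)$ and the worst-case risk of the NPMLE are of order
\[
\frac{\log(m/n)+\log\log m}{\log m},
\]
with constants depending only on $c_0$. Thus, the NPMLE is uniformly consistent if and only if $\log n/\log m\to1$.
\end{corollary}

For symmetric distributions this includes equicorrelated predictors, under which the basic GWASH estimator is inconsistent even for the heritability \citep{Azriel:2025}.

\section{Discussion}

\subsection{Summary}

Under BC and NC, the ridge leverages determine the minimax risk for the effect-size distribution. Under BN the NPMLE attains that risk, and DL is necessary and sufficient for its consistency. Under BC alone, DL is no longer sufficient, but it is enough that every $S_r$ exceed all powers of $\log m$.

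\subsection{Implications for GWAS}

Likelihood methods do not need a sample size proportional to the number of markers. In the setting of Corollary \ref{cor:gauss}, taking $n=m/(\log m)^A$ for a fixed $A$ gives the same order of error as $n=m$. On the other hand, no method is consistent when $n\le m^{1-\epsilon}$ for a fixed $\epsilon>0$. The sums $S_r$ do not involve the outcome, so a design can be assessed before phenotypes are collected.

\subsection{Extensions}

We have not treated unbounded effects or an unknown noise variance, and we give no algorithm for maximizing the likelihood. Two further questions remain. Under strong dependence, we do not know the exact polylogarithmic size of $S_r$ that guarantees consistency of the NPMLE. For asymmetric distributions and designs that violate NC, our lower bounds hold but need not be attained.

\appendix
\section{Proofs}

For tensors, $\ip\cdot\cdot$ and $\|\cdot\|$ are the Euclidean inner product and norm. For random variables, $\|\cdot\|_q$ is the ${\cal L}_q$ norm, and for functions on $\R^n$, $\|\cdot\|_1$ is the Lebesgue ${\cal L}_1$ norm. We write $\phi_\sigma$ for the $N(0,\sigma^2I_n)$ density and $\partial_x$ for the derivative along $x$. Let
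\[
w_j:=V^{-1/2}x_j,\qquad T_r:=\sum_{j=1}^m w_j^{\otimes r}.
\]
Since $w_j^Tw_k=H_{jk}$, we have $\ip{T_r}{w_j^{\otimes r}}=\ell_j^{(r)}$ and $\|T_r\|^2=L_r$.

\subsection{Proof of Proposition \ref{prop:NC}}

\noindent{\bf Proof of Part (i):} $L_r$ is a squared norm, and for even $r$ its off-diagonal terms are non-negative. For $r\ge2$ we have $|H_{jk}|^{r-2}\le(h_j^{r-2}+h_k^{r-2})/2$. Also $\sum_k(H_{jk})^2\le h_j$, because $H^2\preceq H$. Hence $L_r\le S_{r-1}$.

\noindent{\bf Proof of Part (ii):} In the first case $L_r\ge S_r$. In the second, let $\circ$ denote entrywise products. By the Schur product theorem $(H-\gamma I)\circ H^{\circ(r-1)}\succeq0$. Summing the entries gives $L_r\ge\gamma\sum_jh_j^{r-1}\ge\gamma S_r$.

\noindent{\bf Proof of Part (iii):} We may assume $\gamma\le1/2$. Signs $\epsilon_j$ leave $V$ unchanged and, for odd $r$, turn $L_r$ into $\sum_{j,k}\epsilon_j\epsilon_k(H_{jk})^r$. This has mean $S_r$ and variance at most $2L_{2r}\le2S_r$. NC can fail at $r$ only if $S_r>\gamma^{-r}$ and this sum is below $S_r/2$. By Chebyshev's inequality the probability is at most $8\gamma^r$. Summing over odd $r$ gives at most $11\gamma$. \qed

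\subsection{Proof of Proposition \ref{prop:root}}

Define symmetric tensors $Y_i(a)$ of order $i$ by the formal series in $\theta\in\R^n$
\begin{equation}\label{eq:wick}
\exp\Big(\theta^TV^{-1/2}y-\frac12\theta^TV^{-1}\theta-\sum_{s\ge1}a_s\ip{T_s}{\theta^{\otimes s}}\Big)=\sum_{i\ge0}\ip{Y_i(a)}{\theta^{\otimes i}} .
\end{equation}
Setting $\theta=zw_j$ and summing over $j$ shows that $U_r(a)=\ip{T_r}{Y_r(a)}$. Put $Y_i:=Y_i(a(G))$, and let $T_r[Y_i]$ be the tensor of order $r-i$ obtained by contracting $T_r$ with $Y_i$. Define
\[
\cE_G(D,t):=\big\{y:\ \|T_r[Y_i]\|\le t^i\|T_r\|\text{ for }1\le i\le r\le D\big\}.
\]
Each entry of $T_r[Y_i]$ is the inner product of $Y_i$ with a slice of $T_r$, and the squared norms of the slices add up to $\|T_r\|^2$. By Lemma \ref{lem:wick} below and Minkowski's inequality, the ${\cal L}_q$ norm of $\|T_r[Y_i]\|$ is at most $(32q)^i\|T_r\|$. Markov's inequality with $q=t/(32e)\ge2$ and a union bound give the stated probability. Part (i) is the case $i=r$.

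For Part (ii), let $\Delta_s:=a_s(G)-a'_s$ and
\[
\rho:=\max_{s\le D}\big(|\Delta_s|\,\|T_s\|/(s!)^3\big)^{1/s}.
\]
Suppose that $\rho>8t$, and let $r$ attain the maximum. Then $\Delta_r\ne0$ and $T_r\ne0$. Define symmetric tensors $\Gamma_i$ by
\[
\exp\Big(\sum_s\Delta_s\ip{T_s}{\theta^{\otimes s}}\Big)=\sum_i\ip{\Gamma_i}{\theta^{\otimes i}}.
\]
Then $\Gamma_0=1$, and $\Gamma_i$ is the symmetrization of $\sum_{s=1}^i(s/i)\Delta_s\,T_s\otimes \Gamma_{i-s}$. We claim that for $1\le i\le D$,
\begin{equation}\label{eq:Gamma}
\|\Gamma_i-\Delta_iT_i\|\le\tfrac14(i!)^3\rho^i,\qquad\text{and hence}\qquad\|\Gamma_i\|\le2(i!)^3\rho^i .
\end{equation}
For $i=1$ the left side is zero. For $i\ge2$, induction bounds it by
\[
2(i!)^3\rho^i\sum_{s=1}^{i-1}\binom is^{-3}\le2(i!)^3\rho^i\,\frac{i-1}{i^3}\le\tfrac14(i!)^3\rho^i .
\]
Multiplying the two series gives
\[
U_r(a')=\ip{T_r}{\Gamma_r}+\sum_{i=1}^r\ip{T_r[Y_i]}{\Gamma_{r-i}} .
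\]
By \eqref{eq:Gamma} and the definition of $\cE_G(D,t)$,
\[
\frac{|U_r(a')|}{\|T_r\|}\ge(r!)^3\rho^r\Big(\frac34-2\sum_{i\ge1}8^{-i}\Big)\ge\frac{13}{28}\rho^r>t^r .
\]
This contradicts the hypothesis on $a'$. Hence $\rho\le8t$, which is \eqref{eq:close}. \qed

\medskip
The next lemma takes the place of the variance formula for quadratic forms used by \citet{Azriel:2025}. The polynomials in its proof are Appell polynomials \citep{Avram:1987}.

\begin{lemma}\label{lem:wick}
Under $P_G$, $\|\ip A{Y_i}\|_q\le(32q)^i\|A\|$ for every $q\ge2$ and every symmetric tensor $A$ of order $i\ge1$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:wick}:}
Let $\zeta=(\beta,\varepsilon)$ and $Q=V^{-1/2}[X,\ I]$, so that $V^{-1/2}y=Q\zeta$ and $QQ^T=I$. Define
\[
p_{k,s}:=[z^s]\,\frac{e^{z\zeta_k}}{\E e^{z\zeta_k}}.
\]
Then $p_{k,0}=1$ and $\E p_{k,s}=0$ for $s\ge1$. On the circle $|z|=1/(4\sqrt q)$ we have $|\E e^{z\zeta_k}|\ge1/2$ and $\|e^{|z\zeta_k|}\|_q\le2$, for both the bounded and the Gaussian coordinates. Cauchy's estimate gives $\|p_{k,s}\|_q\le(16\sqrt q)^s$ for $s\geq1$.

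At $a=a(G)$, the left side of \eqref{eq:wick} equals $\prod_ke^{\vartheta_k\zeta_k}/\E e^{\vartheta_k\zeta_k}$ with $\vartheta=Q^T\theta$. By linearity,
\[
\ip A{Y_i}=\sum_{|\alpha|=i}A'_\alpha\prod_kp_{k,\alpha_k},
\]
where $A'_\alpha$ is the entry of $(Q^T)^{\otimes i}A$ in which index $k$ occurs $\alpha_k$ times. In particular $\sum_\alpha (A'_\alpha)^2\le\|A\|^2$.

Group the multi-indices by the ordered list $(s_1,\ldots,s_d)$ of their non-zero entries. There are $2^{i-1}$ groups, each of the form
\[
\sum_{k_1<\cdots<k_d}A'_\alpha\, p_{k_1,s_1}\cdots p_{k_d,s_d}.
\]
This is a sum of martingale differences indexed by $k_d$. Martingale differences $\delta_k$ satisfy $\|\sum_k\delta_k\|_q^2\le(q-1)\sum_k\|\delta_k\|_q^2$ \citep{Rio:2009}. Applying this $d$ times and using independence bounds the ${\cal L}_q$ norm of the group by $q^{d/2}(16\sqrt q)^i\|A\|\le(16q)^i\|A\|$. Summing over the groups completes the proof. \qed

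\subsection{Proof of Theorem \ref{thm:minimax}}

\noindent{\bf Proof of Part (i):} Since $W_1\le2$, we may assume that $K$ is large. Apply Proposition \ref{prop:root}(ii) with $D=k$, $t=K$ and $a'=\hat a$, and use the lower bound on $L_r$ in Lemma \ref{lem:convert} below. Outside an event of probability $K^2e^{-K/100}$,
\[
\max_{r\le k}|a_r(\hat G_{\rm GWASH})-a_r(G)|\le2\max_{r\le k}|\hat a_r-a_r(G)|\le2(k!)^3(8K)^kK^{-K/4}.
\]
The same lemma then gives $W_1(\hat G_{\rm GWASH},G)\le C/K$, and the result follows.

\medskip
For the lower bounds, let $k=8K$ and $0<\eta\le1/2$. Let $\nu_0$ and $\nu_1$ be the laws of $\eta\cos(2\pi U/k)$ and $\eta\cos((2U+1)\pi/k)$, with $U$ uniform on $\{0,\ldots,k-1\}$. Both are symmetric. Their moments of order below $k$ agree, because both sets of angles average trigonometric polynomials of degree below $k$ exactly. At least half the mass of $\nu_0$ is at points $\eta\cos\theta$ with $\theta\in[\pi/4,3\pi/4]$, and each such point is at distance at least $c\eta/k$ from the support of $\nu_1$. Hence $W_1(\nu_0,\nu_1)\ge c\eta/k$. For a smooth density $f$, Taylor's formula gives
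\begin{equation}\label{eq:swap}
\Big\|\int f(\cdot-bx)\,d(\nu_0-\nu_1)(b)\Big\|_1\le\frac{2\eta^k}{k!}\|\partial_x^kf\|_1 .
\end{equation}
Finally, with $g_j:=X^TV^{-1}x_j$ and $e_j:=V^{-1}x_j$,
\begin{equation}\label{eq:split}
x_j=Xg_j+e_j,\qquad\|g_j\|^2+\|e_j\|^2=h_j .
\end{equation}

\noindent{\bf Proof of Part (ii):} Let $G_i=(F_k+\nu_i)/2$, with $F_k$ from Lemma \ref{lem:smooth} below. Let $\chi_l$ be the indicator that $\beta_l$ is drawn from $F_k$. Given $\chi$, let $f$ be the density of $\sum_l\chi_l\beta_lx_l+\varepsilon$, and put $N_j:=\|\partial_{x_j}^kf\|_1^{1/k}$. Change the laws of the remaining coefficients from $\nu_0$ to $\nu_1$ one at a time. By \eqref{eq:swap}, after averaging over $\chi$,
\[
\|f_{G_0}-f_{G_1}\|_1\le\frac{2\eta^k}{k!}\sum_j\E N_j^k .
\]
By \eqref{eq:split},
\[
x_j=\sum_l2\chi_lg_{jl}x_l+e_j+\xi_j,\qquad \xi_j:=\sum_l(1-2\chi_l)g_{jl}x_l .
\]
Lemma \ref{lem:smooth} applied to this decomposition gives $N_j\le4\pi k\sqrt{h_j}+\sqrt k(\sqrt{h_j}+\|\xi_j\|)$. Applied with $g=0$, it gives $N_j\le B\sqrt k$. The inequalities of Khintchine and Minkowski bound the ${\cal L}_k$ norm of $\|\xi_j\|$ by $B\sqrt{kh_j}$, so $\|N_j\|_k\le Ck\sqrt{h_j}$. Therefore
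\[
\E N_j^k\le(B\sqrt k)^{3k/4}\,\E N_j^{k/4}\le C^kk^{5k/8}h_j^{K}.
\]
Since $S_K\le K^K\le k^{k/8}$, we obtain $\|f_{G_0}-f_{G_1}\|_1\le2(C\eta)^k$. This is at most 1 for a small constant $\eta$. Then $\int\min(f_{G_0},f_{G_1})\ge1/2$, and the triangle inequality yields
\[
{\cal R}(X)\ge W_1(G_0,G_1)/4=W_1(\nu_0,\nu_1)/8\ge c/K .
\]

\noindent{\bf Proof of Part (iii):} Let $G_i=F_k*\nu_i$ with $\eta=1/(50K)$. These laws are distinct, since their moment generating functions differ. Take for $f$ the density of $y$ under $F_k$. By \eqref{eq:split} and Lemma \ref{lem:smooth}, $\|\partial_{x_j}^kf\|_1\le(8k\sqrt{h_j})^k$. Changing one coefficient at a time as before,
\[
\|f_{G_0}-f_{G_1}\|_1\le2(8e\eta)^kS_{k/2}\le2(8e\eta)^kK^K\le1 .
\]
\qed

\begin{lemma}\label{lem:convert}
Assume NC. Let $(K',\Lambda)$ be $(K,K)$ or $(K_*,\log m)$, and let $k=\lfloor K'/1000\rfloor$. If $K'$ exceeds a constant depending on $\gamma$, then $L_r\ge\Lambda^{K'/2}$ for all active $r\le k$. Moreover, $W_1(G,G')\le C/K'$ whenever $G,G'\in\cG$ satisfy
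\[
\max_{r\le k}|a_r(G')-a_r(G)|\le2(k!)^3(8\Lambda^{150})^k\Lambda^{-K'/4}.
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:convert}:}
In both cases $K'\le2\Lambda$ and $S_r\ge S_{K'-1}>(\Lambda/2)^{K'-1}$ for $r<K'$. The first claim follows from NC.

For complex $|z|\le1/4$ we have $|M_G(z)-1|<0.3$. Hence
\begin{equation}\label{eq:mgf}
|\log M_G(z)|\le1/2,\qquad|1/M_G(z)|\le2,\qquad|a_r(G)|\le4^r/2 .
\end{equation}
Now $M_{G'}-M_G$ is the product of $\log M_{G'}-\log M_G$ and $\int_0^1M_{G'}^\theta M_G^{1-\theta}d\theta$, and the second factor is bounded by 2 on this disc. Comparing coefficients gives
\begin{equation}\label{eq:mom}
|\mu_r(G')-\mu_r(G)|\le(4r)^r\max_{s\le r}|a_s(G')-a_s(G)| .
\end{equation}
For laws on $[-1,1]$, Proposition 1 of \citet{Kong:2017} gives, with an absolute constant $C$,
\[
W_1(G,G')\le C/k+C^k\max_{r\le k}|\mu_r(G')-\mu_r(G)|.
\]
Under the hypothesis and for large $K'$, the last term is at most $\Lambda^{160k-K'/4}\le\Lambda^{-0.09K'}$. \qed

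\begin{lemma}\label{lem:smooth}
Let $F_k$ be the law of a sum of $k$ independent variables with density $2k\cos^2(\pi kb)$ on $|b|\le1/(2k)$. It is symmetric and supported on $[-1/2,1/2]$. Let $f$ be the density of $A\zeta+\varepsilon$, where $A$ is a matrix and $\zeta$ has iid $F_k$ coordinates. If $x=Ag+e$, then
\[
\|\partial_x^kf\|_1\le\big(2\pi k\|g\|+\sqrt k\|e\|\big)^k.
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:smooth}:}
The density $f$ is the $k$-fold convolution of the density $f_0$ of $A\zeta'+\varepsilon/\sqrt k$, where $\zeta'$ has iid coordinates with the squared cosine density. That density has Fisher information $4\pi^2k^2$. Shifting $(\zeta',\varepsilon/\sqrt k)$ by $s(g,e)$ therefore changes its density by at most $|s|(2\pi k\|g\|+\sqrt k\|e\|)$ in ${\cal L}_1$. It also shifts $f_0$ by $sx$. Hence $\|\partial_xf_0\|_1\le2\pi k\|g\|+\sqrt k\|e\|$. Finally, $\partial_x^kf$ is the $k$-fold convolution of $\partial_xf_0$. \qed

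\subsection{Proof of Proposition \ref{prop:cover}}

For $J\subset\{1,\ldots,m\}$ and $\tau>0$, let $f_{G'}^{J,\tau}$ be the density of $\sum_{j\notin J}\beta_jx_j+\sqrt\tau\,\varepsilon$ under $G'$. Define the envelope
\[
\Phi^{J,\tau}:=\sup_{G'\in\cF}f_{G'}^{J,\tau}.
\]
Lemma \ref{lem:step} below compares densities in one cell through envelopes with slightly less noise. We first iterate it to bound the envelopes themselves.

Let $\sigma_l^2=c(l+1)^{-4/3}$ for $l\ge0$, with $c$ chosen so that $\sum_l\sigma_l^2=1/2$. Put $\tau_0=1$, $\tau_{l+1}=\tau_l-\sigma_l^2$ and
\[
Z_l:=\max_{|J|\le l}\int\Phi^{J,\tau_l}.
\]
For the given $X$ the sequence $Z_l$ is bounded, since $\tau_l\in[1/2,1]$ and the signal lies in a ball of radius $mB$.

Apply Lemma \ref{lem:step} with $\sigma=\sigma_l$, $\tau=\tau_{l+1}$ and $\omega=\lambda+C\log(l+2)$, and pick one distribution from each cell. The envelope $\Phi^{J,\tau_l}$ is at most the sum of their densities plus the right side of \eqref{eq:step}. Integrating,
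\[
Z_l\le\exp\big(C(l+1)^{3/4}\lambda^6\big)+\tfrac12Z_{l+1}.
\]
Here we used $(l+1)^{2/3}\log^6(l+2)\le C(l+1)^{3/4}$. Iteration gives
\[
Z_1\le\sum_{l\ge1}2^{1-l}\exp\big(C(l+1)^{3/4}\lambda^6\big)\le\exp(C\lambda^{24}).
\]
Now apply the lemma once more, with $J=\emptyset$, $\sigma=\sigma_0$, $\tau=\tau_1$ and $\omega=\lambda+\log Z_1+\log(1/\sigma_0)\le C\lambda^{24}$. There are at most $\exp(C\lambda^{144})$ cells. The right side of \eqref{eq:step} has integral at most $e^{-\omega}Z_1\le e^{-\lambda}$, and we take it as $R$. \qed

\begin{lemma}\label{lem:step}
In either case of Proposition \ref{prop:cover}, let $0<\sigma\le1$, $\tau>0$ and $\omega\ge\max\{\lambda,\log(1/\sigma),\log(1+|J|)\}$. There are non-negative functions $\psi_0$ and $\psi_j$, $j\notin J$, whose integrals add up to at most $e^{-\omega}$, and a division of $\cF$ into at most $\exp(C\omega^6/\sigma)$ cells, such that
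\begin{equation}\label{eq:step}
\big|f_{G_1}^{J,\tau+\sigma^2}-f_{G_0}^{J,\tau+\sigma^2}\big|\le\psi_0*\Phi^{J,\tau}+\sum_{j\notin J}\psi_j*\Phi^{J\cup\{j\},\tau}
\end{equation}
whenever $G_0$ and $G_1$ share a cell.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:step}:}
By convexity, $G_\theta:=(1-\theta)G_0+\theta G_1$ lies in $\cF$ for $0\le\theta\le1$. We have
\begin{equation}\label{eq:deriv}
\frac d{d\theta}f_{G_\theta}^{J,\tau+\sigma^2}=\sum_{j\notin J}\Delta_j*f_{G_\theta}^{J\cup\{j\},\tau},\qquad\Delta_j(y):=\int\phi_\sigma(y-bx_j)\,d(G_1-G_0)(b).
\end{equation}
It suffices to bound the absolute value of \eqref{eq:deriv} by the right side of \eqref{eq:step}. We shall use the fact that, for a symmetric tensor $T$ of order $r$,
\begin{equation}\label{eq:hermite}
\|\ip T{\nabla^r\phi_\sigma}\|_1\le\sqrt{r!}\,\sigma^{-r}\|T\|.
\end{equation}
This follows from Cauchy--Schwarz and the orthogonality of Hermite polynomials.

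We divide the columns outside $J$ into large and small ones, and let $p\ge1$ bound the number of large ones. In case (i) all columns are large and $p=m\le e^\omega$. In case (ii) a column is small if $\|x_j\|\le\eta:=e^{-C_1\omega^2}$, where $C_1$ is chosen below. BN gives $\|x_j\|^2\le(1+B^2)h_j$, so
\begin{equation}\label{eq:sumcol}
\sum_j\|x_j\|^{2K}\le\big((1+B^2)K\big)^K .
\end{equation}
Since $K\le\omega$, we can take $p\le e^{C\omega^3}$ in both cases.

{\em Large columns.} Divide $[-1,1]$ into $N_\sigma\le C/\sigma$ intervals $A_l$ with centers $b_l$ and lengths at most $\sigma/B$. Consider the local moments
\[
\mu_{l,i}(G'):=\int_{A_l}\big(2B(b-b_l)/\sigma\big)^i\,dG'(b)\in[-1,1].
\]
Let $\delta=e^{-\omega}/(12pN_\sigma)$ and $i_0=\lceil\log_2(1/\delta)\rceil$. Form cells on which every $\mu_{l,i}$ with $0\le i\le i_0$ varies by at most $\delta$. This takes at most $(3/\delta)^{N_\sigma(i_0+1)}\le\exp(C\omega^6/\sigma)$ cells. Put $\delta_i=\delta$ for $i\le i_0$ and $\delta_i=2$ otherwise. Expanding $\phi_\sigma(y-bx_j)$ in $b$ around each $b_l$ gives
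\[
|\Delta_j(y)|\le\psi_j(y):=\sum_l\sum_{i\ge0}\frac{\delta_i}{i!}\Big(\frac\sigma{2B}\Big)^i\big|\partial_{x_j}^i\phi_\sigma(y-b_lx_j)\big| .
\]
By \eqref{eq:hermite}, $\int\psi_j\le N_\sigma\sum_i\delta_i2^{-i}\le4N_\sigma\delta$. The large columns thus contribute a total integral of at most $e^{-\omega}/3$. This completes case (i), with $\psi_0=0$.

{\em Small columns: the remainder.} Let $D=2K$, and let $\sum_{r=1}^Dd_rz^r$ be the Taylor polynomial of degree $D$ of $(M_{G_1}-M_{G_0})/M_{G_\theta}$. Then $d_r=0$ for inactive $r$, and by \eqref{eq:mgf},
\begin{equation}\label{eq:d}
|d_r|\le4^r\max_{s\le r}|\mu_s(G_1)-\mu_s(G_0)|\le2\cdot4^r .
\end{equation}
Consider the linear functional
\[
g\mapsto\int g\,d(G_1-G_0)-\sum_{r=1}^Dd_r\int g^{(r)}dG_\theta .
\]
Its value at $g(b)=e^{zb}$ is $O(z^{D+1})$, so it vanishes on polynomials of degree at most $D$. By Taylor's formula, its absolute value is at most $4^{D+1}\int_{-1}^1|g^{(D+1)}|$. Taking $g(b)=\phi_\sigma(y-bx_j)$ gives
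\begin{equation}\label{eq:small}
\Big|\Delta_j(y)-\sum_{r=1}^D(-1)^rd_r\int\partial_{x_j}^r\phi_\sigma(y-bx_j)\,dG_\theta(b)\Big|\le\psi_j(y),
\end{equation}
where $\psi_j(y):=4^{D+1}\int_{-1}^1|\partial_{x_j}^{D+1}\phi_\sigma(y-bx_j)|\,db$. For small columns $\|x_j\|^{D+1}\le\eta\|x_j\|^{2K}$. By \eqref{eq:hermite} and \eqref{eq:sumcol}, the integrals of these $\psi_j$ add up to at most $\eta e^{C\omega^2}$, with $C$ independent of $C_1$. We choose $C_1$ so that this is at most $e^{-\omega}/3$.

{\em Small columns: the main term.} Insert the sum subtracted in \eqref{eq:small} into \eqref{eq:deriv}. The integral over $G_\theta$ restores the $j$-th coefficient. Adding over small $j\notin J$ therefore gives
\[
\sum_{r=1}^D(-1)^rd_r\,\ip{T'_r}{\nabla^r\phi_\sigma}*f_{G_\theta}^{J,\tau},\qquad T_r':=\sum_{j\notin J,\ j\text{ small}}x_j^{\otimes r}.
\]
Since $\sum_{j=1}^mx_j^{\otimes r}=(V^{1/2})^{\otimes r}T_r$, for active $r\le D$ we have
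\[
\|T_r'\|\le(1+B^2)^{r/2}\sqrt{L_r}+(p+|J|)B^r\le e^{C\omega^3}I_r .
\]
Refine the cells so that $I_s\mu_s$ varies by at most $\delta':=e^{-C_2\omega^3}$ on each, for every $s\le D$. By the definition of $\cF_G(\lambda)$, this multiplies their number by at most $(3e^\lambda/\delta')^D\le\exp(C\omega^4)$. The sequence $I_r$ is non-increasing, so \eqref{eq:d} gives $|d_r|\le4^r\delta'/I_r$. Hence the main term is bounded in absolute value by $\psi_0*\Phi^{J,\tau}$, where
\[
\psi_0:=\sum_{r\le D,\ r\text{ active}}\frac{4^r\delta'}{I_r}\,\big|\ip{T_r'}{\nabla^r\phi_\sigma}\big| .
\]
By \eqref{eq:hermite}, $\int\psi_0\le\delta'e^{C\omega^3}\le e^{-\omega}/3$ for $C_2$ large. None of the functions $\psi_0,\psi_j$ depends on $G_0$, $G_1$ or $\theta$. \qed

\subsection{Proof of Theorem \ref{thm:weak}}

We start with a general bound. Suppose that $\cF$ has an $(N,\delta)$-partition, that $\cF'\subset\cF$, and that $P_{G'}(\cE)\le\alpha$ for all $G'\in\cF'$. Pick one member $G_i$ of $\cF'$ from each cell that meets $\cF'$. Then $\sup_{\cF'}f_{G'}\le\sum_if_{G_i}+R$, and so
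\begin{equation}\label{eq:lik}
P_G\Big(y\in\cE,\ \sup_{\cF'}f_{G'}(y)\ge e^{-\xi}f_G(y)\Big)\le e^\xi\int_\cE\sup_{\cF'}f_{G'}\le e^\xi(N\alpha+\delta).
\end{equation}

We may assume that $K$ is large. Let $D=2K$. We claim that there is $C_3\ge1$ such that, for $t\ge K$ and $G'\in\cG$,
\begin{equation}\label{eq:local}
a(G')\text{ satisfies \eqref{eq:close}}\quad\Longrightarrow\quad G'\in\cF_G(C_3K\log t).
\end{equation}
Indeed, \eqref{eq:close} and \eqref{eq:mgf} give $(1+\sqrt{L_s})\,|a_s(G')-a_s(G)|\le t^{CK}$ for $s\le D$. If $s$ is active and $s<s'\le D$, then Proposition \ref{prop:NC}(i) and NC give
\[
L_{s'}\le S_{s'-1}\le S_s\le\gamma^{-D}(1+L_s).
\]
Hence $I_r\le2\gamma^{-K}(1+\sqrt{L_s})$ for every active $s\le r$. The claim now follows from \eqref{eq:mom}.

For $i\ge0$ put $t_i=K^{150+i}$, $\lambda_i=C_3K\log t_i$ and $\cF_i=\cF_G(\lambda_i)$. These classes increase to $\cG$. Let $\cE=\cE_G(D,t_0)$. With $C$ from Lemma \ref{lem:convert}, define
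\[
\cF_0':=\{G'\in\cF_0:W_1(G',G)>C/K\},\qquad\cF_i':=\cF_i\setminus\cF_{i-1}\quad(i\ge1).
\]
By Lemma \ref{lem:convert}, every member of $\cF'_0$ violates \eqref{eq:close} at $t=t_0$. By \eqref{eq:local}, every member of $\cF'_i$ violates it at $t=t_{i-1}$. Since $\cE\subset\cE_G(D,t_{i-1})$ for $i\ge1$, \eqref{eq:test} gives
\[
P_{G'}(\cE)\le D^2\exp(-K^{149+i}/100)\qquad\text{for }G'\in\cF_i',\ i\ge0 .
\]
By Proposition \ref{prop:cover}(ii), $\cF_i$ has an $(N_i,e^{-\lambda_i})$-partition with
\[
\log N_i\le C\big((150+i)K\log K\big)^{144}\le K^{149+i}/200 .
\]
The last inequality holds for all $i\ge0$ once $K$ is large. Applying \eqref{eq:lik} to each $\cF_i'$,
\[
P_G\big({\rm Err}_G(K)>C/K\big)\le D^2e^{-t_0/100}+e^K\sum_{i\ge0}\Big(D^2e^{-K^{149+i}/200}+e^{-(150+i)K}\Big)\le e^{-K}.
\]
The statement about the risk follows from $W_1\le2$ and Theorem \ref{thm:minimax}(ii). \qed

\subsection{Proof of Theorem \ref{thm:strong}}

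We may assume that $K_*$, and hence $m$, is large. Take $D=\lfloor K_*/1000\rfloor$, $t=(\log m)^{150}$, $\cE=\cE_G(D,t)$ and $\cF'=\{G'\in\cG:W_1(G',G)>C/K_*\}$. By Lemma \ref{lem:convert}, every $G'\in\cF'$ violates \eqref{eq:close} and so satisfies \eqref{eq:test}. Proposition \ref{prop:cover}(i) with $\lambda=3\log m$, together with \eqref{eq:lik}, bounds the probability in question by
\[
D^2e^{-t/100}\big(1+m\exp(C\log^{144}m)\big)+m^{-2}\le1/m.
\]
The last condition of the theorem implies $K_*\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:fail}}

Let $B$ be a large integer, chosen below. Let $N\to\infty$, $M=(4B)^{4N}$ and $N'=\lfloor N/10\rfloor$. Using $m=NM+N'$ distinct coefficients, the observations are
\[
y_i=B\sum_{l=1}^M\beta_{il}+\varepsilon_i\quad(i\le N),\qquad y'_i=\beta'_i+\varepsilon'_i\quad(i\le N').
\]
BC holds, and NC holds with $\gamma=1$ because $H$ has non-negative entries. The last $N'$ leverages equal $1/2$ and $\log m$ is of order $N$, which gives the bound on $S_r$. Let $\delta=1/(20B)$. In this proof $C,C_1,c,c_1$ are absolute constants.

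{\em Distributions near $G$.} Suppose that $W_1(G',G)\le\delta$, and let $\varphi$ be the characteristic function of $G'$. The variance of $G'$ is at least $1/5$, and $\cos x\le1-x^2/3$ for $|x|\le2$. Hence $|\varphi(t)|\le e^{-t^2/15}$ for $|t|\le1$. For $1\le|t|\le B$ we have $|\varphi(t)|\le\sin1+B\delta\le0.9$. Esseen's inequality \citep[Chapter 1]{Petrov:1995} states that any random variable $\xi$ satisfies
\[
\sup_xP(x\le\xi\le x+1/B)\le\frac CB\int_{-B}^B|\E e^{{\rm i}t\xi}|\,dt .
\]
So, for large $N$, the variable $B\sum_l\beta_{il}$ falls in any unit interval with probability at most $C/(B\sqrt M)$. After adding the noise,
\begin{equation}\label{eq:flat}
\text{the density of $y_i$ under $G'$ is at most }\frac{C_1}{B\sqrt M}\text{ everywhere}.
\end{equation}
This holds in particular for $G'=G$.

{\em A lattice near the data.} Let $F(x)=2B(1-2B\,{\rm dist}(x,\mathbb Z))_+$. This periodic function has mean 1, and its Fourier coefficients are non-negative with sum $2B$. Expand
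\[
\Theta:=\int_1^2\prod_{i=1}^NF\Big(\frac{\tau y_i}{2B}\Big)d\tau
\]
in a Fourier series. The constant term is 1. The term of frequency $k\in\mathbb Z^N\setminus\{0\}$ is its coefficient times a number of modulus at most $\min\{1,B/|\sum_ik_iy_i|\}$. By independence, the density of $\sum_ik_iy_i$ obeys the bound in \eqref{eq:flat}. Splitting according to whether $|\sum_ik_iy_i|\le BM^{1/4}$ gives
\[
\E_G|\Theta-1|\le(2B)^N(2C_1+1)M^{-1/4}\to0 .
\]
Thus $\Theta>0$ with probability tending to one. On that event there are $\tau\in[1,2]$ and integers $n_i$ with $|y_i-2Bn_i/\tau|\le1$ for all $i\le N$.

{\em Comparison of likelihoods.} Let $G''\in\cP_s$ be uniform on $\{-1/\tau,1/\tau\}$. By Chebyshev's inequality, $\sum_iy_i^2\le B^2MN$ with probability tending to one. Then $\sum_in_i^2\le4MN$, and in particular $|n_i|\le M/4$. By Stirling's formula, a sum of $M$ uniform signs equals $2n_i$ with probability at least $cM^{-1/2}\exp(-Cn_i^2/M)$. Therefore the joint density of $y_1,\ldots,y_N$ under $G''$ is at least $(c_1/\sqrt M)^N$. Choose $B\ge eC_1/c_1$. By \eqref{eq:flat}, this exceeds the joint density under every $G'$ within $\delta$ of $G$ by a factor of at least $e^N$.

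For any two members of $\cP$, the likelihood ratio of the remaining observations is at most $\exp\sum_i(2|y_i'|+1/2)$. Since $\E_G|y_i'|\le\sqrt{4/3}$, this is at most $e^{3N'}\le e^{0.3N}$ with probability tending to one. Hence $G''$ has a strictly higher likelihood than every $G'$ within $\delta$ of $G$. \qed

\subsection{Proof of Corollary \ref{cor:gauss}}

In this proof constants depend on $c_0$. Standard Gaussian bounds \citep{Vershynin:2018} show that the following hold with probability tending to one:
\begin{itemize}
\item every column of $Z$ has squared norm at most $C(n+\log m)$;
\item the Gram matrix of the first $\min\{n,\lfloor cm\rfloor\}$ rows of $Z$ has smallest eigenvalue at least $cm$;
\item if $\lambda_{\max}(\Sigma)\le1/c_0$, then $\|Z\|_{\rm op}^2\le Cm$.
\end{itemize}
Since $h_j\le\min\{1,\|x_j\|^2/\lambda_{\min}(XX^T)\}$, we get $h_j\le C(n+\log m)/m$.

If $n\le m^{3/4}$, then $S_5\to0$ and $K\le5$. By Theorem \ref{thm:minimax}(iii) both risks are of order 1, as claimed. Assume from now on that $n>m^{3/4}$. Then BC holds. By interlacing and $\rho^2m\ge1$, at least $cn$ eigenvalues of $XX^T$ exceed $c$, so $S_1\ge cn$. With Jensen's inequality,
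\begin{equation}\label{eq:Sr}
m(cn/m)^r\le S_r\le m(Cn/m)^r\qquad\text{for all }r.
\end{equation}
Let $\Delta=\log(m\log m/n)$. The lower bound in \eqref{eq:Sr} gives $K_*\ge c\log m/\Delta$. If $k\ge C'\log m/\Delta$ with $C'\ge\max\{C,2\}$, then
\[
k\log\frac{km}{Cn}\ge k(\Delta-\log\Delta)\ge\log m .
\]
So the upper bound gives $K\le C\log m/\Delta$. The corollary now follows from Theorems \ref{thm:minimax}(ii) and \ref{thm:strong}, once NC is verified for $\cG=\cP$.

Let $\hat\Sigma=Z^TZ/n$. Since $\|V\|_{\rm op}\le C\rho^2m$,
\[
L_r\ge\|V\|_{\rm op}^{-r}\Big\|\sum_jx_j^{\otimes r}\Big\|^2\ge(cn/m)^r\,{\bf1}^T\hat\Sigma^{\circ r}{\bf1}.
\]
By \eqref{eq:Sr} it suffices to show that ${\bf1}^T\hat\Sigma^{\circ r}{\bf1}\ge c^rm$ for odd $r$. With probability tending to one, ${\bf1}^T\hat\Sigma{\bf1}\ge c_0m/2$ and
\[
\max_{j,k}|\hat\Sigma_{jk}-\Sigma_{jk}|\le\epsilon:=C\sqrt{\log m/n}.
\]
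The first bound settles $r=1$. By the second, the absolute row sums of $\hat\Sigma^{\circ3}-\Sigma^{\circ3}$ are at most $6\epsilon(c_0^{-2}+m\epsilon^2)$, which tends to zero. The Schur product theorem gives $\Sigma^{\circ3}\succeq c_0I$, and hence $\hat\Sigma^{\circ3}\succeq(c_0/2)I$. A second application gives $\hat\Sigma^{\circ r}\succeq(c_0/2)(1-\epsilon)^{r-3}I$ for all $r\ge3$, which proves NC. \qed

\end{document}
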